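# Odd Khovanov homology for tangles: foams, arc algebras and cyclotomic quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schelstraete and Vaz defined a tangle invariant using graded $\mathfrak{gl}_2$-foams, and proved that on links it gives odd, and more generally covering, Khovanov homology. We extend their theorem from links to tangles: over any ground ring, and compatibly with gluing, their complex gives the Naisse–Putyra complex of quasi-associative bimodules. We then prove the Naisse–Putyra conjecture that the action of the cyclotomic half 2-Kac–Moody algebra is fully faithful, on the hom-categories out of the highest weight. Finally, we determine all maps between the bimodules of flat tangles in terms of foams.

## 1 Introduction

Odd Khovanov homology [ORS] categorifies the Jones polynomial using exterior algebras. Both it and the even theory are specializations of Putyra's covering homology [Put], defined over
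$$R=\mathbb Z[X,Y,Z^{\pm1}]/(X^2-1,\;Y^2-1).$$
Its scalars depend on whether a saddle merges or splits circles. This cannot be read off a piece of a diagram, which makes an extension to tangles difficult.

Three extensions have been proposed. Vaz [Vaz] uses a cyclotomic quotient of an odd half 2-Kac–Moody algebra. Naisse and Putyra [NP] follow Khovanov's construction with arc algebras [Kh1]. Their algebras are associative only up to a 3-cocycle, and their grading shifts are indexed by cobordisms. Schelstraete and Vaz [SV] use foams obeying a graded interchange law.

The main theorem of [SV] identifies the foam complex of a *link* with the covering complex, under a technical condition on the ground ring. Whether the foam invariant of a *tangle* agrees with that of Naisse and Putyra is left open in [SV, Remark 1.3]; see also [Sp1]. Naisse and Putyra had earlier constructed a 2-functor taking Vaz's complex to theirs, and conjectured that it is fully faithful.

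In this article we answer the question and settle the conjecture.

> **Slogan.** *The associator of the covering arc algebras is the graded interchange law of foams, written in another basis.*

**Remark 1.1 (earlier work).** In the even case, web algebras were identified with arc algebras in [EST, BHPW], and the relation with level 2 cyclotomic quotients is due to Brundan and Stroppel [BS]. Naisse and Vaz [NV] showed that the odd arc algebra can be twisted into an associative algebra. The two odd tangle theories have since been developed separately: see [Sp1, Sp2] for projectors and functoriality on the arc algebra side, and [ES] for a $\mathfrak{gl}_{1|1}$-action on the foam side.

### 1.1 Extended summary

Let $\Bbbk$ be any commutative $R$-algebra. Foams between crossingless matchings form associative $\mathbb Z^2$-graded algebras $\mathfrak h^n$, and each web $W$ gives a bimodule $B(W)$ over them (Section 2). Write $\mathrm{Kom}(T)$ for the foam complex of [SV] and $\mathrm{Kh}(T)$ for the complex of [NP]. Our main result is the following.

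**Theorem A (Theorems 3.5 and 3.6).** *Rescaling the structure maps by units turns the covering arc algebras into the algebras $\mathfrak h^n$, and quasi-associative bimodules into ordinary bimodules. It preserves tensor products and turns cobordism shifts into $\mathbb Z^2$-shifts. For every sliced diagram $T$ of a $(2m,2n)$-tangle, it turns $\mathrm{Kh}(T)$ into a complex isomorphic to $B(\mathrm{Kom}(T))$, up to an overall normalizing shift.*

These are all the tangles for which $\mathrm{Kh}$ is defined in [NP]. The case $m=n=0$ is the main theorem of [SV], now with no condition on $\Bbbk$.

The difficulty is that surfaces of positive genus act by zero in the odd theory, so the products in an arc algebra do not determine its associator. We isolate this ambiguity in one constant. If that constant is nontrivial, we remove it by a change of basis which is not diagonal.

**Theorem B (Theorem 4.4).** *The Naisse–Putyra 2-functor is fully faithful on every hom-category whose source is the highest weight. The morphism spaces of the cyclotomic quotient are free, with an explicit basis of diagrams.*

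Vaz's complexes lie in these hom-categories, so his invariant is equivalent to that of Naisse and Putyra. Section 4.3 states precisely how we read the conjecture, and shows that it fails if arbitrary sources are allowed.

When $n=0$, the functor $B$ loses no information. In general we determine how much it loses. Gluing the flat tangles of two parallel webs along their sources and their targets gives a family of circles in an annulus.

**Theorem C (Theorem 5.1).** *Suppose that $W$ and $W'$ give $c$ contractible and $2k$ essential circles. Every graded bimodule map $B(W)\to B(W')$ comes from a linear combination of foams. These maps form a free module of rank $2^c\binom{2k}{k}$, while the foams form a free module of rank $2^{c+2k}$.*

## 2 Graded $\mathfrak{gl}_2$-foams

Section 2.1 recalls what we need from [SV], and Section 2.2 defines the bimodules $B(W)$. Throughout,
$$\pi=XY,\qquad \mu\big((a,b),(c,d)\big)=X^{ac}Y^{bd}Z^{ad-bc},$$
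so that $\mu(u,v)\mu(v,u)=1$. Inside $\mu$, a homogeneous element stands for its degree. Tensor products of maps obey the Koszul rule $(f\otimes g)(x\otimes y)=\mu(g,x)\,fx\otimes gy$. The symbol $\doteq$ denotes equality up to a unit of the ground ring.

### 2.1 Review

The objects of $\mathbf{GFoam}$ are sequences of 1's and 2's, up to appending 2's. We write $\lambda_n$ for the sequence of $2n$ ones, and $\emptyset=\lambda_0$. The 1-morphisms are *webs*: words in trivalent vertices that split a double line or merge two single lines.

The 2-morphisms are linear combinations of *foams*. Foams are generated by dots, cups, caps, zips and unzips, and by crossings that exchange distant vertices. They are $\mathbb Z^2$-graded, a dot having degree $(1,1)$ and a crossing degree zero. Horizontal composition satisfies
$$f*g=(f*1)\circ(1*g)=\mu(f,g)\,(1*g)\circ(f*1).\tag{2.1}$$

Erasing double lines and facets gives a flat tangle $\mathrm{sl}(W)$ and a surface $\mathrm{sl}(f)$. Cups and caps become births and deaths, while zips and unzips become saddles. The *quantum degree* is the sum of the two coordinates of the degree. Between closed webs it equals $2\#\{\text{dots}\}-\chi(\mathrm{sl}(f))$.

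We use the following facts from [SV, §§2.2–2.6 and 3.3.1]. The basis theorem (F3) is proved in [Sch].

- **(F1)** The mirror image $\overline W$ is left and right adjoint to $W$. The units and counits are composites of cups, caps, zips and unzips, up to invertible scalars.
- **(F2)** A dot squares to zero. It can be moved along its component of $\mathrm{sl}(f)$, at the sole cost of the scalars (2.1) for the generators whose heights it passes.
- **(F3)** Call $f$ *reduced* if $\mathrm{sl}(f)$ is a union of discs with at most one dot each. For each set of circles of $\mathrm{sl}(W)\cup\mathrm{sl}(W')$, there is a reduced foam $W\to W'$ dotted exactly on the corresponding discs. Any such family is a basis of $\mathrm{Hom}(W,W')$. A closed foam whose surface consists of once-dotted spheres is a unit.
- **(F4)** If $\mathrm{sl}(W)$ has $c$ circles, then $W$ is a direct sum, via homogeneous maps, of $2^c$ copies of any parallel web with the same arcs and no circles.
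- **(F5)** The relations depend neither on the position of the strands involved nor on the other strands. Crossings are invertible and slide past zips with no scalar.

By (F3), an undotted reduced foam $W\to W'$ is unique up to a unit.

Let $T$ be a sliced tangle diagram. A flat slice is assigned a web. The $i$-th crossing from the left is assigned a two-term complex whose differential $f_i$ is a zip or an unzip. The complex $\mathrm{Kom}(T)$ is the cube with the composite web $W^r$ at the vertex $r$, and with edge in direction $i$ given by
$$(-1)^{\sum_{k<i}r_k}\;\mu\Big(\sum_{k<i}r_k\deg f_k,\;f_i\Big)\;(1*f_i*1).\tag{2.2}$$

### 2.2 Web bimodules

For each crossingless matching $a$ of $2n$ points, fix an order on its arcs in which every arc precedes those nested in it. Let $W_a=C_n\cdots C_1\colon\emptyset\to\lambda_n$, where $C_k$ slides a double line into position and splits it to create the $k$-th arc.

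For a web $W\colon\lambda_n\to\lambda_m$, set
$$B(W)=\bigoplus_{b,a}B(W)_{b,a},\qquad B(W)_{b,a}=\mathrm{Hom}(W_b,WW_a).$$
For $x\in B(W')_{c,b}$ and $y\in B(W)_{b,a}$, define
$$x\cdot y=\mu(x,y)\,(1_{W'}*y)\circ x\in B(W'W)_{c,a}.$$
This product is associative. Hence $\mathfrak h^n=B(1_{\lambda_n})$ is an algebra and $B(W)$ is an $(\mathfrak h^m,\mathfrak h^n)$-bimodule.

A bimodule map of degree $v$ is required to satisfy $\phi(h\cdot x\cdot h')=\mu(v,h)\,h\cdot\phi(x)\cdot h'$. We write $\mathrm{HOM}$ for the direct sum of these spaces over all $v$. The shift $M\langle v\rangle$ is defined by the existence of an isomorphism $M\to M\langle v\rangle$ of degree $v$. A foam $f$ gives the bimodule map $B(f)\colon y\mapsto(f*1)\circ y$.

**Proposition 2.1.** *The product induces isomorphisms $B(W')\otimes_{\mathfrak h}B(W)\cong B(W'W)$, under which $B(f)\otimes B(g)$ becomes $B(f*g)$. On webs with source $\emptyset$, the functor $B$ is fully faithful.*

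*Proof.* By (F4), every web $\emptyset\to\lambda_m$, and in particular $WW_a$, is a direct sum of shifts of the $W_b$. The isomorphism and the full faithfulness therefore follow from the Yoneda lemma. The formula for $B(f*g)$ follows from (2.1). ∎

We write $B(\mathrm{Kom}(T))$ for the complex with $B(W^r)\langle\sum_{r_k=0}\deg f_k\rangle$ at the vertex $r$ and with edges (2.2). Its differential has degree zero. These shifts lift the quantum shifts of [SV].

## 3 Covering Khovanov homology for tangles

This section proves Theorem A. Section 3.1 reviews the construction of [NP]. Section 3.2 compares the two theories on closed diagrams, including their interchange scalars. Section 3.3 deduces the comparison for tangles.

### 3.1 Review of covering arc algebras

We follow [Put, NP], but negate all degrees, which leaves $\mu$ unchanged.

A *chronological cobordism* $S\subset\mathbb R^2\times[0,1]$ has framed critical points at distinct heights. Its degree is
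$$|S|=(\#\text{merges}-\#\text{births},\;\#\text{splits}-\#\text{deaths}).$$
Putyra's TQFT $\mathcal F$ takes disjoint unions to tensor products, with the Koszul rule. Reversing a framing multiplies a merge by $X$ and a split by $Y$.

For a closed planar diagram $D$, let $\wedge_D$ be the algebra with a generator $x_c$ of degree $(1,1)$ for each circle $c$, subject to $x_c^2=0$ and $x_cx_{c'}=\pi x_{c'}x_c$. Dots make $\mathcal F(D)$ a free $\wedge_D$-module on one homogeneous generator.

Let $S\colon D\to D'$ have at most one critical point. Consider free modules over $\wedge_D$ and $\wedge_{D'}$, on homogeneous generators $v$ and $v'$. We say that a homogeneous map $\phi$ between them has *type $S$* if $\phi x_c=\mu(\phi,x_c)\,x_{c'}\phi$ whenever $c$ and $c'$ lie on the same component of $S$, and:

- $\phi(v)\doteq v'$, if $S$ is an isotopy, a birth or a merge;
- $\phi(v)\doteq(x_1+\pi x_2)v'$, if $S$ is a split into circles $1$ and $2$;
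- $\phi(v)=0$ and $\phi(x_cv)\doteq v'$, if $S$ is the death of $c$.

A map of type $S$ is unique up to a unit, and $\mathcal F(S)$ has type $S$.

Suppose $S$ and $S'$ take place in disjoint parts of a closed diagram, with $S$ on the left. Write $S\triangleright S'$ for the cobordism in which $S$ happens last, and $S\triangleleft S'$ for the one in which $S$ happens first. The change of chronology between them has a scalar $\iota(S,S')$, which is a product over pairs of critical points, and
$$\mathcal F(S\triangleright S')=\iota(S,S')\,\mathcal F(S\triangleleft S').\tag{3.1}$$
A *ladybug* is a pair of saddles whose surgery arcs have interlaced endpoints on one circle. On a ladybug, $\iota$ is $1$ or $\pi$. The value depends only on the planar isotopy class of that circle with its two framed arcs, and it changes when one framing is reversed. There are two such conventions, and our proof applies to both.

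For a flat $(2m,2n)$-tangle $t$, put $\mathcal F(t)=\bigoplus_{b,a}\mathcal F(\bar b\,t\,a)$. Let $N_b\colon b\bar b\to1$ contract symmetric arcs by saddles, in the order fixed in Section 2.2. We allow any such order and any framings, in particular those of [NP]. The product is $m(x,y)=\mathcal F(N_b)(x\otimes y)$, and the *covering arc algebra* is $H^n=\mathcal F(1_{2n})$.

Let $x,y,z$ lie in components $(d,c),(c,b),(b,a)$, and write $|x|$ for the degree of $x$. The Koszul rule and (3.1) give
$$m(m(x,y),z)=\alpha\;m(x,m(y,z)),\qquad \alpha=\iota(N_c,N_b)^{-1}\mu(|N_b|,|x|),\tag{3.2}$$
where $|N_b|$ is computed in the product of $y$ and $z$. This is the associator of [NP]. It does not depend on closed components of the flat tangles.

A *quasi-associative bimodule supported on $t$* is a family $M=\bigoplus M_{b,a}$ of $\mathbb Z^2$-graded modules with actions $m$ of $H^m$ and $H^n$. The actions have the same degrees as those on $\mathcal F(t)$, and satisfy (3.2) with the same scalars. The local units are required to act bijectively, and (3.2) then determines their action. Every bimodule of [NP] is a direct sum of such bimodules. The tensor product $M'\otimes_HM$ is generated by formal products $m(x,y)$ subject to (3.2).

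A cobordism $S\colon t\to t'$ gives a shift $\varphi_SM$ supported on $t'$, in which $\varphi_Sx$ has degree $|x|+|S|$. Here $|S|$ is computed in the closure indexing the component of $x$. A vector $v\in\mathbb Z^2$ gives a shift $\varphi_vM$ in the same way. The actions are
$$\begin{aligned}
m(\varphi_Sx,h)&=\iota(S,N)^{-1}\,\varphi_Sm(x,h),& m(h,\varphi_Sx)&=\iota(N,S)\,\mu(|h|,|S|)\,\varphi_Sm(h,x),\\
m(\varphi_vx,h)&=\mu(|N|,v)\,\varphi_vm(x,h),& m(h,\varphi_vx)&=\mu(|h|+|N|,v)\,\varphi_vm(h,x),
\end{aligned}\tag{3.3}$$
where $N$ is the cobordism of the relevant product. These scalars again come from the Koszul rule and (3.1). They make $\mathcal F(S)\colon\varphi_S\mathcal F(t)\to\mathcal F(t')$ and the dots $\varphi_{(1,1)}\mathcal F(t)\to\mathcal F(t)$ into bimodule maps.

Finally, $\mathrm{Kh}(T)$ is a tensor product over the slices of $T$. A flat slice $t$ contributes $\mathcal F(t)$. A crossing with saddle $S\colon t_0\to t_1$ contributes $\varphi_S\mathcal F(t_0)\to\mathcal F(t_1)$, normalized by applying shift functors and a homological shift to the whole two-term complex.

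### 3.2 Comparing state spaces

In this subsection we work over $R$. Proposition 3.1 then holds over every $\Bbbk$ by base change.

For a closed web $V$, set $A(V)=\mathrm{Hom}(1_\emptyset,V)$. By (F2) and (F3), it is a free $\wedge_{\mathrm{sl}(V)}$-module generated by an undotted reduced foam.

A *step* is a foam together with a chronological cobordism, its *shadow*, of one of two kinds:

- a whiskered cup, cap, zip or unzip, with its underlying surface and any framing;
- an undotted foam whose surface is isotopic to the trace of a planar isotopy, with that trace.

A *movie* $f$ is a composable sequence of steps. We write $\deg f$ for the degree of its foam. The notations $|f|$, $\mathcal F(f)$ and $\iota$ refer to shadows.

**Proposition 3.1.** *There are isomorphisms $j_V\colon A(V)\to\mathcal F(\mathrm{sl}(V))$, homogeneous of degrees $\delta_V$, and units $\tau(f)$ for movies $f\colon V\to V'$ of closed webs, multiplicative under composition, such that:*

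1. *$j_{V'}A(f)=\tau(f)\,\mathcal F(f)\,j_V$ and $\delta_{V'}+\deg f=|f|+\delta_V$.*
2. *$j_{VU}(x*y)=\mu(\delta_U,x)\,j_Vx\otimes j_Uy$ and $\delta_{VU}=\delta_V+\delta_U$.*
3. *For closed $U$, we have $\tau(f*1_U)=\mu(\delta_U,\deg f)\,\tau(f)$ and $\tau(1_U*f)=\mu(\delta_U,|f|)\,\tau(f)$.*
4. *For movies $f$ and $g$ whose horizontal composite is closed,*
$$\tau(f\triangleright g)\,\iota(f,g)=\mu(\deg f,\deg g)\,\tau(f\triangleleft g).$$
5. *If $d$ is a dot on a strand of a slice of $V$, then $j_V\,d\,j_V^{-1}$ is $\mu(\delta_V,d)$ times a linear combination of the dots on that slice. The coefficients depend only on the positions of the strands.*

The main point is property 4. We follow the local analysis of [ORS] and [SV, §3.3], which we need for arbitrary webs and compatibly with gluing.

#### 3.2.1 Saddle foams

A *saddle foam* is an undotted foam whose surface is homeomorphic, relative to the boundary, to the trace of a given planar surgery.

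**Lemma 3.2.** *If $f\colon V\to V'$ is a step or a saddle foam between closed webs, then $A(f)$ has the type of the corresponding cobordism.*

*Proof.* We argue as in [SV, §3.3.1]. The rule for dots is (F2). Let $\beta$ and $\beta'$ be generators of $A(V)$ and $A(V')$. For an isotopy, a birth or a merge, $f\beta$ is undotted and reduced. For a cap, take $\beta$ to be $\beta'$ followed by a cup, and evaluate the bubble.

For a split, the quantum degree gives $f\beta=\sum_ct_cx_c\beta'$. By (F2) we have $(x_1-x_2)f\beta=0$. Hence $t_2=\pi t_1$, and the other $t_c$ vanish. Compose with a reduced foam $V'\to1_\emptyset$ dotted on all discs but that of circle $1$. The result is a union of once-dotted spheres, so $t_1$ is a unit. ∎

#### 3.2.2 Ladybugs

The arcs of a ladybug cut its circle into four segments. As in [LS], choose one of the two segments that leave an endpoint of the inner arc clockwise. Either saddle splits the circle, and sends a generator to a sum of two terms. We use the superscript $\flat$ to keep only the term whose dot lies on the circle containing the chosen segment.

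Let $f\colon P_0\to P_1$ and $g\colon Q_0\to Q_1$ be saddle foams forming a ladybug in the closed web $P_0Q_0$. Let $\beta$ generate $A(P_0Q_0)$. Define a unit $\kappa(f,g)$ by
$$(f*1)(1*g)^\flat\beta=\kappa(f,g)\,\mu(f,g)\,(1*g)(f*1)^\flat\beta.\tag{3.4}$$
This makes sense because both sides are unit multiples of the same basis vector. Choosing the other segment multiplies both sides by $\pi$.

Multiplying (3.4) by $1+\pi$ removes the superscripts, so (2.1) gives $(\kappa-1)(1+\pi)=0$. The units of $R$ are the signed monomials [Hig]. Therefore $\kappa\in\{1,\pi\}$.

**Lemma 3.3.** *The unit $\kappa(f,g)$ is the same for all ladybugs.*

*Proof.* **Removing circles.** Since the endpoints are interlaced, the arc of $g$ joins two distinct non-closed strands of $\mathrm{sl}(Q_0)$. Let $\tilde Q_i$ be any webs with the same arcs as $Q_i$ and no circles. Choose undotted reduced foams $\tilde g\colon\tilde Q_0\to\tilde Q_1$ and $n_i\colon\tilde Q_i\to Q_i$. Both $gn_0$ and $n_1\tilde g$ are undotted and reduced, so $gn_0=u\,n_1\tilde g$ for a unit $u$.

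In any closure, $n_i$ graded-commutes with dots, sends a generator to a generator, and is injective. Take $\beta=n_0\tilde\beta$. Omitting identities, (3.4) becomes
$$u\,\mu(f,n_1)\;n_1f\tilde g^\flat\tilde\beta=\kappa(f,g)\,u\,\mu(f,g)\mu(f,n_0)\;n_1\tilde gf^\flat\tilde\beta .$$
Since $\deg g+\deg n_0=\deg n_1+\deg\tilde g$, we get $\kappa(f,\tilde g)=\kappa(f,g)$. The same argument applies to $f$.

**Removing arcs.** By definition, $\kappa(f,1_C*g')=\kappa(f*1_C,g')$ for any web $C$. We may therefore assume that the middle object is some $\lambda_n$. We may also transfer to the other side any innermost arc of $Q_0$ or $P_0$ that is not involved in the surgery, and then remove circles again. Each transfer lowers $n$.

When no transfer is possible, every remaining arc of $Q_0$ encloses one of the two surgered arcs. It encloses both, since it cannot separate them. The same holds for $P_0$. So we have a ladybug on four strands surrounded by concentric circles.

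Choose the webs so that $P_iQ_j=\overline O\,p_iq_j\,O$. Here $O$ creates the concentric arcs around two double lines, and $p_iq_j$ involves only those double lines. As generators, take a fixed generator of $A(\overline OO)$ followed by undotted reduced foams creating $p_iq_j$. By (F5), equation (3.4) is then the same as when there are no surrounding circles. Thus $\kappa$ depends at most on whether the arc of $g$ is the inner or the outer one.

**Exchanging the arcs.** Draw a ladybug as two zips $f,g$ on distant pairs of strands of the same slice. We may regard either zip as the left one. Crossings identify the two resulting squares with no scalar, by (F5). Hence $\kappa(f,g)\kappa(g,f)=1$, and the two values agree. ∎

Define $\kappa_0$ in the same way for $\mathcal F$, with $\iota(f,g)$ in place of $\mu(f,g)$. By (3.1), it also lies in $\{1,\pi\}$. It is unaffected by planar isotopies and by other circles. Reversing one framing multiplies both $\iota$ and the ratio of the two composites by $\pi$, so it preserves $\kappa_0$. Exchanging the two arcs inverts $\kappa_0$, and hence preserves it. As all unframed ladybugs are isotopic, $\kappa_0$ is a constant too.

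#### 3.2.3 Changing the ladybug convention

For links, the two ladybug conventions are known to give the same homology [ORS, Put]. We need a version that is natural for all cobordisms.

Colour the regions of a closed diagram $D$ as a checkerboard, with the unbounded region white. Let $d(c)$ be the number of circles enclosing $c$, and set
$$\sigma(x_c)=\pi^{d(c)}x_c+(1-\pi)\sum_{c'\text{ encloses }c}\pi^{d(c')}x_{c'}.$$

**Lemma 3.4.** *This formula defines an automorphism of $\wedge_D$, and hence of $\mathcal F(D)$ by fixing the generator. It respects side-by-side unions. If $S$ has at most one critical point, then $\sigma\mathcal F(S)=\pi^{w(S)}\mathcal F(S)\sigma$. Here $w(S)=1$ for a split along an arc in a white region and for the death of a circle with $d(c)$ odd, and $w(S)=0$ otherwise.*

*Proof.* The ring $R$ embeds in $R/(\pi-1)\times R/(\pi+1)$, and all modules are free. For $\pi=1$ the map $\sigma$ is the identity. So assume $\pi=-1$, in which case $\wedge_D$ is an exterior algebra.

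For a region $\rho$, put $y_\rho=\sum_{c\text{ encloses }\rho}(-1)^{d(c)}x_c$. The $y_\rho$ with $\rho$ bounded form a basis of the span of the $x_c$. If $c$ separates a black region $\rho$ from a white region $\rho'$, then
$$x_c=y_\rho-y_{\rho'},\qquad\sigma(x_c)=y_\rho+y_{\rho'}.\tag{3.5}$$
So $\sigma$ fixes the black $y$'s and negates the white ones.

By (3.5), $y_\rho$ is the alternating sum of the $x_c$ met along any path from infinity to $\rho$. A merge therefore sends each $y_\rho$ to the element of a region of the same colour, and commutes with $\sigma$.

A split lifts an element along the reverse merge and multiplies it by $x_1-x_2$, up to a scalar depending only on the degree. Its arc cuts a region into two regions $\rho_1,\rho_2$, and $x_1-x_2=\pm(y_{\rho_1}-y_{\rho_2})$. Thus $\sigma$ negates $x_1-x_2$ if the arc is white, and fixes it otherwise.

A circle $c$ that is born or dies encloses no other circle. So $x_c$ occurs only in $\sigma(x_c)$, with coefficient $\pi^{d(c)}$. This gives the remaining cases. ∎

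*Proof of Proposition 3.1.* A closed web factors uniquely into closed webs with no intermediate object $\emptyset$. For each such factor, let $j_V$ send a generator to a generator and graded-commute with dots. Define $j$ on all closed webs by property 2. It still sends generators to generators and graded-commutes with dots.

By Lemma 3.2 and the uniqueness of maps of a given type, property 1 holds for each step, with a unique unit $\tau$. Extend $\tau$ multiplicatively to movies.

Call a map of free modules *primitive* if one of its matrix entries is a unit. A primitive map can be cancelled from an equation between its scalar multiples. The map of a step is primitive. So is the composite of two steps in disjoint positions, unless a split is followed by a merge of the two new circles. That exception is exactly the ladybug.

For property 3, let $f\colon V\to V'$ be a step and let $y\in A(V)$, $x\in A(U)$. Properties 1 and 2 give
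$$\begin{aligned}
j(1*f)(x*y)&=\tau(f)\,\mu(\deg f+\delta_{V'},x)\;jx\otimes\mathcal F(f)jy,\\
\mathcal F(1*f)\,j(x*y)&=\mu(\delta_V,x)\,\mu(|f|,\deg x+\delta_U)\;jx\otimes\mathcal F(f)jy.
\end{aligned}$$
The ratio is $\mu(\delta_U,|f|)\tau(f)$. The formula for $f*1$ is immediate from property 2. Both formulas are multiplicative in $f$.

It suffices to prove property 4 for two steps. If they do not form a ladybug, apply property 1 to (2.1), compare with (3.1), and cancel. If they do, apply $j$ to (3.4). Since $j$ respects $\flat$, we get
$$\kappa_0\,\tau(f\triangleright g)\,\iota(f,g)=\kappa\,\mu(f,g)\,\tau(f\triangleleft g).$$
If $\kappa=\kappa_0$, we are done, and property 5 is clear.

Otherwise $\kappa=\pi\kappa_0$. Replace $j$ by $\sigma j$, and replace $\tau(f)$ by $\pi^{w(f)}\tau(f)$ for each step. Properties 1 and 2 persist by Lemma 3.4. Hence so do property 3 and the non-ladybug case of property 4. Exactly one arc of a ladybug is white, so exactly one side of property 4 gains a factor $\pi$, as required. Property 5 follows from (3.5), computing the $y_\rho$ along the slice. ∎

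### 3.3 The two tangle invariants are isomorphic

Let $\varepsilon_b\colon W_b\overline W_b\to1$ be the counit from (F1), and let $e_b=\deg\varepsilon_b$. It consists of one unzip for each arc, together with the counits for sliding double lines, which are steps of the second kind. So $\varepsilon_b$ is a movie, and we frame it so that its shadow is $N_b$.

Let $W\colon\lambda_n\to\lambda_m$ be a web, and let $M$ be a quasi-associative bimodule supported on $\mathrm{sl}(W)$. For $x\in M_{b,a}$, put
$$\delta_x=\delta_{\overline W_bWW_a},\qquad\|x\|=|x|-\delta_x,\qquad[x]=\|x\|+e_b.$$
For $x$ and $y$ in components $(c,b)$ and $(b,a)$, rescale the product to
$$x\cdot y=\tau(\varepsilon_b)\,\mu(\delta_y-e_b,\|x\|)\;m(x,y),\tag{3.6}$$
where $\varepsilon_b$ is applied between the closed webs of $x$ and $y$. By Proposition 3.1,
$$\delta_{x\cdot y}=\delta_x+\delta_y+|N_b|-e_b,\qquad\text{so that}\qquad[x\cdot y]=[x]+[y].\tag{3.7}$$
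Let $U_WM$ denote $M$ with the grading $[\,\cdot\,]$ and the actions (3.6).

**Theorem 3.5.**

1. *We have $U_W\mathcal F(\mathrm{sl}(W))\cong B(W)$, compatibly with products. The functor $U_W$ identifies the quasi-associative bimodules supported on $\mathrm{sl}(W)$ with the graded $(\mathfrak h^m,\mathfrak h^n)$-bimodules.*
2. *There are natural isomorphisms $U_{W'}M'\otimes_{\mathfrak h}U_WM\cong U_{W'W}(M'\otimes_HM)$.*
3. *A movie $f\colon W\to W'$ with shadow $S$ gives a natural isomorphism $\gamma_f\colon U_W\to U_{W'}\varphi_S$ of degree $\deg f$, with $\mathcal F(S)\circ\gamma_f=B(f)$. A vector $v$ gives a natural isomorphism $\gamma_v\colon U_W\to U_W\varphi_v$ of degree $v$.*

*Proof.* By (F1), the map $x\mapsto\hat x=(\varepsilon_b*1)\circ(1*x)$ is an isomorphism $A(\overline W_bWW_a)\to B(W)_{b,a}$ of degree $e_b$. Reordering heights by (2.1) gives
$$\hat x\cdot\hat y=\mu(x,e_b)\,\big(A(\varepsilon_b)(x*y)\big)^{\wedge},\qquad B(f)\hat y=\mu(f,e_b)\,\big(A(f)y\big)^{\wedge}\tag{3.8}$$
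for $y$ in component $(b,a)$. By properties 1 and 2 of Proposition 3.1, the map $\hat x\mapsto jx$ takes the product of $B$ to (3.6).

Next we show that (3.2) is equivalent to associativity of (3.6). Let $x,y,z$ be as in (3.2), and put
$$\Theta=\mu(\delta_y+\delta_z-e_b-e_c,\|x\|)\;\mu(\delta_z-e_b,\|y\|).$$
Using (3.7) and property 3, we find
$$\begin{aligned}
(x\cdot y)\cdot z&=\Theta\;\tau(\varepsilon_c\triangleleft\varepsilon_b)\,\mu(e_c,e_b)\;m(m(x,y),z),\\
x\cdot(y\cdot z)&=\Theta\;\tau(\varepsilon_c\triangleright\varepsilon_b)\,\mu(|N_b|,|x|)\;m(x,m(y,z)).
\end{aligned}$$
By property 4, the second coefficient is $\alpha$ times the first. Bijectivity of the action of the local units is unaffected by rescaling. This proves the first statement. The same computation for formal products shows that $x\otimes y\mapsto x\cdot y$ matches the defining relations and the actions of the two tensor products. This proves the second statement.

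For the third statement, define on the component $(b,a)$
$$\gamma_fx=\tau(f)\,\mu(f,e_b)\,\varphi_Sx,\qquad\gamma_vx=\mu(\delta_x-e_b,v)\,\varphi_vx,$$
where $\tau(f)$ is computed in the closure, and $f$ inside $\mu$ means $\deg f$. Property 1 gives $[\gamma_fx]=[x]+\deg f$. Together with (3.8), it gives $\mathcal F(S)\gamma_f=B(f)$.

Let $x,h$ lie in components $(c,b),(b,a)$, and put $\Theta'=\mu(f,e_c)\mu(\delta_h-e_b,\|x\|)$. By (3.3) and property 3,
$$\begin{aligned}
(\gamma_fx)\cdot h&=\Theta'\,\tau(f\triangleleft\varepsilon_b)\,\mu(f,e_b)\,\iota(f,\varepsilon_b)^{-1}\,\varphi_Sm(x,h),\\
\gamma_f(x\cdot h)&=\Theta'\,\tau(f\triangleright\varepsilon_b)\,\varphi_Sm(x,h).
\end{aligned}$$
These are equal by property 4.

Now let $h,x$ lie in components $(c,b),(b,a)$, and put $\Theta''=\mu(\delta_x-e_b,\|h\|)$. Then
$$\begin{aligned}
h\cdot\gamma_fx&=\Theta''\,\tau(\varepsilon_b\triangleright f)\,\iota(\varepsilon_b,f)\,\mu(f,e_b)\,\mu(\|h\|,f)\,\varphi_Sm(h,x),\\
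\gamma_f(h\cdot x)&=\Theta''\,\tau(\varepsilon_b\triangleleft f)\,\mu(f,e_c)\,\varphi_Sm(h,x).
\end{aligned}$$
Property 4 gives $\gamma_f(h\cdot x)=\mu(f,[h])\,h\cdot\gamma_fx$. The two corresponding identities for $\gamma_v$ follow directly from (3.3) and (3.7). ∎

**Theorem 3.6.** *Let $T$ be a sliced diagram of a $(2m,2n)$-tangle. For a suitable web $W$, there is a degree-preserving isomorphism of complexes of bimodules*
$$U_W\,\mathrm{Kh}(T)\cong B(\mathrm{Kom}(T)),$$
*up to the overall shift that normalizes $\mathrm{Kh}(T)$.*

*Proof.* Let $W$ be the composite of the webs over the flat tangles that support the factors of $\mathrm{Kh}(T)$. By Theorem 3.5, the normalizations contribute an overall shift. Apart from that shift, $U_W\mathrm{Kh}(T)$ is the tensor product of the bimodules of the flat slices and of complexes
$$\partial_i\colon B(W_i^0)\langle\deg f_i\rangle\to B(W_i^1),\qquad\partial_is_i=B(f_i),$$
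where $s_i$ is the shift isomorphism.

At the vertex $r$, use Proposition 2.1 and the tensor product of the $s_k$ with $r_k=0$ to identify this complex with the shift of $B(W^r)$. By the Koszul rule, the edge in direction $i$ becomes
$$\pm\,\mu\Big(f_i,\sum_{k>i}(1-r_k)\deg f_k\Big)\;B(1*f_i*1),$$
with the usual sign of a tensor product of complexes.

Consider a square in directions $i<k$. The product of these scalars along the path starting in direction $i$ is $-\mu(f_i,f_k)$ times the product along the other path. The scalars in (2.2) have the same property. The quotient of the two systems of scalars is therefore a 1-cocycle on the cube, hence a coboundary. Rescaling the vertices gives the isomorphism. ∎

## 4 The cyclotomic half 2-Kac–Moody algebra

This section proves Theorem B. Section 4.1 derives some consequences of the cyclotomic relation. Section 4.2 constructs a set of diagrams that spans the cyclotomic quotient and maps to a basis of foams. Section 4.3 concludes. The strategy of commuting restriction past induction is that of [KK].

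### 4.1 Relations

Fix a highest weight $\Lambda=(2,\dots,2,0,\dots,0)\in\mathbb Z^n$. Let $\alpha_i$ have entries $1,-1$ in positions $i,i+1$, and zeros elsewhere. A *word* $M=F_{i_r}\cdots F_{i_1}\Lambda$ has weight $\Lambda-\sum_k\alpha_{i_k}$. It is *valid* if the weights of all the words $F_{i_k}\cdots F_{i_1}\Lambda$ lie in $\{0,1,2\}^n$.

The cyclotomic quotient $\mathcal K$ has words as objects. Its morphisms are spanned by diagrams of dots and crossings. We write $x,x'$ for the dots on the first and second strands from the left. We write $\psi=\psi_1$ for the crossing of these two strands, and $\psi_2$ for the crossing of the second and third.

We use only the following form of the local relations; see [Vaz, NP] and [SV, §4.2]. The letters $u,u'$ denote units whose values play no role, and $i,j$ are the colours of the strands.

- **(K1)** $x^2=0$, and generators on disjoint strands commute up to units.
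- **(K2)** $\psi^2=0$ if $i=j$; $\psi^2\doteq1$ if $|i-j|>1$; and $\psi^2=ux+u'x'$ if $|i-j|=1$.
- **(K3)** If $i\ne j$, dots slide through $\psi$ up to units. If $i=j$, there are relations $1=ux\psi+u'\psi x'$ and $1=ux'\psi+u'\psi x$.
- **(K4)** $\psi_1\psi_2\psi_1\doteq\psi_2\psi_1\psi_2$, except on $F_iF_jF_i$ with $|i-j|=1$, where $1=u\psi_1\psi_2\psi_1+u'\psi_2\psi_1\psi_2$.
- **(K5)** $F_i\Lambda=0$ if this word is invalid.

**Lemma 4.1.** *On $F_iF_iM$ we have $x\doteq x'$ and $\psi\doteq\psi x'\psi$, and the identity lies in the span of $x'\psi$ and $\psi x'$. Moreover, $F_iF_iF_iM=0$.*

*Proof.* Multiply the first relation of (K3) by $x$ on the left, or by $x'$ on the right. This gives $x\doteq x\psi x'\doteq x'$. The next two claims follow from (K3) and $\psi^2=0$. On $F_iF_iF_iM$, the dot $x'$ is a unit multiple of the third dot, which commutes with $\psi$ up to a unit. Hence $\psi\doteq\psi x'\psi=0$, and so $1=0$. ∎

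Let $I\subset\mathcal K(F_iM,F_jN)$ be the span of the composites $(F_jg)\,\psi\,(F_if)$, where $f\colon M\to F_jM''$ and $g\colon F_iM''\to N$.

Modulo diagrams with fewer crossings, the relations let us slide dots, change reduced expressions, and kill non-reduced expressions. A permutation either fixes the leftmost strand or has a reduced expression using the leftmost transposition exactly once. Therefore
$$\mathcal K(F_iM,F_jN)=I+\delta_{ij}\big(F_i\mathcal K(M,N)+x\,F_i\mathcal K(M,N)\big).\tag{4.1}$$

Fix $i$. The *type* of a word of weight $\lambda$ is the pair $(\lambda_i,\lambda_{i+1})$. A morphism *factors through* a family of words if it is a sum of morphisms each of which factors through one of them.

**Lemma 4.2.** *Let $M$ be a valid word.*

- *(a) If $M$ has type $(1,1)$, the endomorphisms $1$ and $x$ of $F_iM$ lie in $I$.*
- *(b) If $M$ has type $(1,0)$ or $(2,1)$, the dot $x$ on $F_iM$ lies in $F_i\,\mathrm{End}(M)$.*
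- *(c) If $M$ has type $(0,2)$, then $1_M$ factors through words $F_iF_iM''$.*
- *(d) If $M$ has type $(0,1)$ or $(1,2)$, then $1_M$ factors through words $F_iM''$.*
- *(e) If $F_iM$ is invalid, then $F_iM=0$.*

*Proof.* We induct on the length of $M$, proving the statements in order. For $M=\Lambda$ only (e) applies, and it is (K5). Let $M=F_jM'$. By induction, all invalid words no longer than $M$ vanish.

Suppose $|i-j|>1$. Then $M'$ has the same type as $M$, and the crossing of $F_i$ and $F_j$ is invertible. Conjugating by it transfers each statement from $M'$ to $M$. In (a), conjugation produces terms containing $\psi_1\psi_2\psi_1\doteq\psi_2\psi_1\psi_2$, and these lie in $I$. From now on assume $|i-j|\le1$.

(a) By Lemma 4.1, $I$ is stable under multiplication by $x$, so it suffices to treat the identity. If $j=i$, use Lemma 4.1. Otherwise $M'$ has type $(0,1)$ or $(1,2)$, and by (d) we may assume $M'=F_iM''$. In (K4), the term $\psi_1\psi_2\psi_1$ factors through $F_jF_iF_iM''=0$. The other term lies in $I$.

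(b) Here $j\ne i$. By (K2), it suffices to show that $\psi^2\in F_i\mathrm{End}(M)$. This morphism factors through $F_jF_iM'$, which vanishes unless $M'$ has type $(1,1)$. In that case, (a) reduces the claim to the morphism $\psi_1\psi_2\psi_1$ on $F_iF_jF_iM''$, with $M''$ of type $(2,0)$. Then $F_jM''=0$, so $\psi_2\psi_1\psi_2=0$ and $\psi_1\psi_2\psi_1\doteq1$.

(c) Here $j=i$ and $M'$ has type $(1,1)$. Apply (a).

(d) This is clear if $j=i$. Otherwise $M'$ has type $(0,2)$, and by (c) we may assume $M=F_jF_iF_iM''$. By (K2) and Lemma 4.1, $\psi_2\psi_1^2\psi_2\doteq\psi_2$. So $\psi_2$ factors through $F_iF_jF_iM''$, and by Lemma 4.1 so does $1_M$.

(e) For type $(0,2)$, use (c) and Lemma 4.1.

For types $(0,1)$ and $(1,2)$, we may assume $M=F_iM''$ by (d). Then $x'\in F_iF_i\mathrm{End}(M'')$ by (b). Hence $\psi\doteq\psi x'\psi=0$, and $1=0$.

For types $(0,0)$ and $(2,2)$, we have $j\ne i$, and $M'$ has type $(0,1)$ or $(1,2)$. By (d) we may assume $M'=F_iM''$. Both $F_iF_iM''$ and $F_jM''$ are invalid, so (K4) gives $1=0$. ∎

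### 4.2 A basis

For a valid word $N$ of weight $\nu$, we define a list $G_i(N)$ of diagrams $g\colon F_iN_g\to N$. The list is empty if $\nu+\alpha_i\notin\{0,1,2\}^n$, which includes the case $N=\Lambda$. Otherwise write $N=F_jN'$, with $N'$ of weight $\lambda$. The list then consists of:

- the diagrams $(F_jg')\,\psi\colon F_iF_jN'_{g'}\to N$, for $g'\in G_i(N')$;
- if $j=i$, the diagrams $x^k\colon F_iN'\to N$, for $0\le k<\lambda_i-\lambda_{i+1}$.

For valid words of equal weight, define recursively $\mathcal B(\Lambda,\Lambda)=\{1\}$ and
$$\mathcal B(F_iP,N)=\{\,g\circ F_ih\;:\;g\in G_i(N),\ h\in\mathcal B(P,N_g)\,\}.$$

We use the graded 2-Schur algebra of [SV, §4.2]. In it, $F_i$ has a right adjoint $E_i$, and the mates of $\psi$ and of the $x^k$ form an isomorphism
$$F_jE_i1_\lambda\oplus1_\lambda^{\oplus\delta_{ij}(\lambda_i-\lambda_{i+1})}\longrightarrow E_iF_j1_\lambda\tag{4.2}$$
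if $i\ne j$ or $\lambda_i\ge\lambda_{i+1}$. This covers all cases with $F_j1_\lambda\neq0$.

The foamation 2-functor $\Phi$ of [SV, §4.3] maps this 2-category to $\mathbf{GFoam}$. It sends a word to its ladder web, and a dot to a dot on the corresponding rung. A crossing goes to a foam whose surface is an isotopy, a saddle, or a death followed by a birth, according as $|i-j|>1$, $|i-j|=1$ or $i=j$. These descriptions hold up to units. We apply $\Phi$ only to individual diagrams, so the units in the presentation of $\mathcal K$ need not be those of [SV].

**Proposition 4.3.** *The diagrams $\mathcal B(P,N)$ span $\mathcal K(P,N)$. Their images under $\Phi$ form a basis of $\mathrm{Hom}(\Phi P,\Phi N)$.*

*Proof.* For the first claim it suffices to show that
$$\mathcal K(F_iP,N)=\sum_{g\in G_i(N)}g\circ F_i\mathcal K(P,N_g).$$
We induct on $N=F_jN'$. By (4.1) and Lemma 4.2(a),(b), the left side is spanned by $I$ and the terms $x^kF_i\mathcal K(P,N')$ with $x^k\in G_i(N)$.

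Consider an element $(F_jg)\psi(F_if)$ of $I$. By Lemma 4.2(e), we may assume that the source of $g$ is valid. By induction, $g$ is a combination of diagrams $g'\circ F_ih$ with $g'\in G_i(N')$. Finally,
$$(F_jg')(F_jF_ih)\,\psi\,(F_if)\doteq(F_jg')\,\psi\circ F_i\big((F_jh)f\big),$$
which has the required form.

For the second claim, we show that the mates of the $g\in G_i(N)$ form an isomorphism $\bigoplus_gN_g\to E_iN$. Up to a unit on each summand, this map is obtained by applying $F_j$ to the corresponding map for $N'$ and composing with (4.2). So it is invertible by induction. Applying $\Phi$ and the adjunction gives an isomorphism
$$\bigoplus_g\mathrm{Hom}(\Phi P,\Phi N_g)\to\mathrm{Hom}(\Phi F_iP,\Phi N),\qquad(h_g)\mapsto\sum_g\Phi(g)\circ(1*h_g).$$
We conclude by induction on the length of $P$. ∎

### 4.3 The Naisse–Putyra conjecture

For a valid word $P$, let $t_P=\mathrm{sl}(\Phi P)$. Let $W_P\colon\emptyset\to\lambda_m$ be $\Phi P$ followed by the equivalence that slides the double lines to the end.

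We take the space of graded maps from $\mathcal F(t_P)$ to $\mathcal F(t_N)$ to be
$$\mathrm{HOM}(\mathcal F(t_P),\mathcal F(t_N))=\bigoplus_{v\in\mathbb Z^2}\mathrm{Hom}(\varphi_v\varphi_S\mathcal F(t_P),\mathcal F(t_N)),$$
where $S$ is the shadow of one movie $W_P\to W_N$. In other words, isomorphic shifts are counted once.

By Theorem 3.5, any other choice of $S$ gives the same shifts, up to translating $v$ and up to isomorphisms acting by a scalar on each component $\mathcal F(\bar b\,t_P)$. Such an isomorphism is unique up to a global unit. Indeed, multiplication by a saddle between two matchings is primitive, and any two matchings are connected by saddles. So the way in which shifts are identified is immaterial.

The 2-functor $\mathcal N$ of [NP] sends $P$ to $\mathcal F(t_P)$. It sends a diagram $D$ to a unit multiple of the map induced by the dotted cobordism $\mathrm{sl}(\Phi D)$. Besides linearity, this is the only property of $\mathcal N$ that we use.

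**Theorem 4.4.** *For all valid words $P,N$ of equal weight, the map*
$$\mathcal N\colon\mathcal K(P,N)\to\mathrm{HOM}(\mathcal F(t_P),\mathcal F(t_N))$$
*is bijective, and $\mathcal B(P,N)$ is a basis of its source.*

*Proof.* Theorem 3.5 and Proposition 2.1 identify the target with $\mathrm{Hom}(\Phi P,\Phi N)$. The isomorphisms $\gamma_f$ are multiplicative in $f$. So under this identification, the image of a diagram is a unit multiple of the composite of the images of its generators. In particular, the image of $\mathcal N$ is closed under composition of foams.

By Theorem 3.5(3), the image contains $\Phi(\psi)$ for every crossing $\psi$. Every component of $t_P$ contains a rung, so the image contains all the dot maps on $\mathcal F(t_P)$. By Proposition 3.1(5), equation (3.8) and the formula for $\gamma_{(1,1)}$, every foam dot is a linear combination of these. Hence the image contains $\Phi(D)$ for every diagram $D$.

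By Proposition 4.3, $\mathcal N$ is therefore a surjection onto a free module of rank $\#\mathcal B(P,N)$, from a module generated by that many elements. Such a surjection is bijective. ∎

Naisse and Putyra show that $\mathcal N$ takes Vaz's complex to theirs. A fully faithful functor remains so on additive and idempotent completions and on homotopy categories. The two invariants are therefore equivalent.

**Remark 4.5.** Full faithfulness cannot hold for all sources. Suppose $\lambda$ has $2k>0$ entries equal to $1$. In the half 2-category, $\mathrm{End}(1_\lambda)$ is spanned by the empty diagram. The graded endomorphisms of the bimodule $H^k$ have rank $\binom{2k}{k}>1$, by Theorem 3.5 and Theorem 5.1 below.

## 5 Foams and bimodule maps

This section proves Theorem C. By Theorem 3.5, it also describes the graded maps between the bimodules $\mathcal F(t)$.

For identity webs, the question is to compute a graded centre. This was done for the even arc algebra by Khovanov [Kh2], and for the odd one by Naisse and Vaz [NV]. We reduce to that case and treat it over any $\Bbbk$, using Khovanov's induction on matchings and the standard dotted matchings of [RT].

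**Theorem 5.1.** *Let $W,W'\colon\lambda_n\to\lambda_m$ be webs whose gluing in the annulus has $c$ contractible and $2k$ essential circles. Then*
$$B\colon\mathrm{Hom}(W,W')\to\mathrm{HOM}(B(W),B(W'))$$
*is surjective, and its target is free of rank $2^c\binom{2k}{k}$. For $\Bbbk\neq0$, it is bijective if and only if $k=0$.*

*Proof.* By the Yoneda lemma and (F4), the target is the space of graded natural transformations between the functors $W\circ-$ and $W'\circ-$ on webs with source $\emptyset$. The map $B$ is thus compatible with direct sums and with the adjunctions (F1).

Use (F4) to remove circles from $W$ and $W'$. Each circle contributes a factor $2$ to the rank. If an arc of either web has both ends on the same side, use (F1) to move an innermost such arc to the other web. This preserves the curves in the annulus and lowers $m+n$. Repeating these steps reduces us to $W=W'=1_{\lambda_k}$.

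The source now has a basis of monomials $x_S$, for $S\subset\{1,\dots,2k\}$. An element $z$ of the target is a natural family of elements $z_a\in\mathrm{End}(W_a)$. The module $\mathrm{End}(W_a)$ has a basis of monomials $x_A$, for $A$ a set of arcs of $a$.

Call $(a,A)$ *standard* if $A$ contains every arc of $a$ that is nested in another arc. There are $\binom{2k}{k}$ standard pairs: view $a$ as a Dyck path, and reflect the excursions whose outer arc is not in $A$. For a standard pair, let $\chi_{a,A}(z)$ be the coefficient of $x_A$ in $z_a$. It suffices to show that $\chi=(\chi_{a,A})$ is injective and that $\chi\circ B$ is surjective.

Suppose $\chi(z)=0$. We show that $z_a=0$ by induction on the total length of the arcs of $a$. Let $\eta$ be a nested arc, and let $\eta^+$ be the arc immediately enclosing it. Surgery between them gives a matching of smaller total length. By naturality with respect to this saddle, $z_a$ vanishes when we set $x_\eta=x_{\eta^+}$.

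We deduce that the coefficient of each $x_A$ in $z_a$ is zero, by descending induction on the total nesting depth of $A$. For standard $A$ this is the hypothesis. Otherwise pick a nested arc $\eta\notin A$. If $\eta^+\notin A$, the coefficient vanishes directly. If $\eta^+\in A$, it is a unit multiple of the coefficient for $(A\setminus\{\eta^+\})\cup\{\eta\}$, which has greater depth. Thus $\chi$ is injective.

For a standard pair, let $S(a,A)$ be the set of left endpoints of the arcs in $A$. This set determines the pair: bracket matching recovers the arcs of $A$, and the remaining points are joined consecutively.

The value $\chi_{a,A}(Bx_S)$ is a unit if $S$ consists of one endpoint of each arc of $A$, and is zero otherwise. Order the standard pairs by the sum of the elements of $S(a,A)$. The matrix with entries $\chi_{a,A}(Bx_{S(a',A')})$ is then triangular, with units on the diagonal. Thus $\chi\circ B$ is surjective.

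The last claim follows because $\mathrm{Hom}(W,W')$ is free of rank $2^{c+2k}$, by (F3). ∎
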